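\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Prophet Inequalities for Combinatorial Auctions\\ with Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online combinatorial allocation with interdependent values. Agents arrive in a fixed order and hold independent signals with known distributions. An agent's value for a bundle is a subadditive function of the signals revealed so far. Mauras, Mohan and Reiffenh\"auser proved a prophet inequality for one item in this model and asked for an extension to combinatorial auctions. For valuations that are XOS over items, we give an online policy that earns $1/16$ of the optimum in hindsight, and a truthful mechanism that earns $1/64$. For valuations that are subadditive over $m$ items, both lose a factor of $O(\log\log m)$. The latter bound also holds for subadditive buyers in stationary markets whose goods arrive and perish at heterogeneous rates.
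\end{abstract}

\section{Introduction}

Buyers often learn what goods are worth from one another. A firm bidding for drilling tracts revises its estimates when a rival's survey becomes known. An advertiser reassesses an audience after seeing how other campaigns fared. A dealer in used equipment relies on inspections made by earlier customers. These buyers want bundles, and what a bundle is worth to one of them depends on information held by the others.

A seller who meets such buyers one at a time must part with items before she knows what later buyers will learn about them. We consider the Bayesian model of Mauras, Mohan and Reiffenh\"auser~\cite{MMR}. Each agent brings an independent signal, and her valuation depends subadditively on the signals that have arrived. For a single item, they showed that an online policy can earn a constant fraction of the optimum in hindsight. They left open the extension to combinatorial auctions. We resolve this question for XOS valuations, a class that includes all submodular valuations. Our policy is $16$-competitive, and it can be made truthful at the cost of another factor of $4$.

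Constant factors were known in two neighboring settings: when valuations are independent across agents~\cite{FGL,CC}, and when interdependent agents arrive in random order~\cite{FMMR}. In the first, the seller's forecast of future demand never changes. In the second, the early agents form a random sample, and their signals already account for much of everyone's value. In a fixed order, the forecast can keep changing throughout the sale. Moreover, the news that makes an item valuable to a later agent may also make an earlier agent ask for it.

Our policy resembles the one that Collina, Immorlica, Leyton-Brown, Lucier and Newman~\cite{CILLN} developed for dynamic matching. They let a linear program prescribe match attempts, and they scale the attempts back so that agents remain available. To handle correlations, they separate an agent's \emph{presence}, which the policy cannot affect, from its \emph{availability}, and they compare the market to independent processes. For us the signals play the role of presence. Each agent draws a request from an LP solution that responds to the signals but ignores what has been sold. Given the signals, these requests are independent, and scaling them back keeps every item available with constant probability.

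The difficulty is to show that this LP, which cannot look ahead, has high value. To see what could go wrong, take one item and let each signal equal $K$ with probability $1/K$, and $0$ otherwise. If each of $n$ agents values the item at the product of the signals so far, then no policy earns more than $1$, while the optimum in hindsight approaches $n$ for large $K$. Subadditivity excludes such products from the values, but it does not exclude them from the opportunity costs. Suppose that a late agent wants one of many items, and values each by the number of favorable signals about it. Every favorable signal can then multiply the chance that she will want that particular item.

We show that this kind of compounding is fragile. An item's price climbs through many scales only along a long sequence of fortunate signals, and the climb is unlikely to survive if some of those signals are redrawn. We build several partly redrawn copies of the market, and buy each item of the optimal allocation in the copies where it is cheaper. Subadditivity over signals preserves the value of the allocation. A maximal inequality for the minimum of two martingales bounds its cost.

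This bound on the LP needs only subadditivity over items. For that larger class we obtain a competitive ratio of $O(\log\log m)$, where $m$ is the number of items. We then return to markets with Poisson arrivals and unannounced departures. Treating supply as a signal gives the same ratio for subadditive buyers of $m$ perishable goods, whatever the perishing rates. We do not know whether these two $O(\log\log m)$ bounds can be replaced by constants. All of our results concern what is possible online, and we make no claims about running time.

\subsection{Related Literature}

The prophet inequality of Krengel and Sucheston~\cite{KS} gives the tight ratio $2$ for one item and independent values. Feldman, Gravin and Lucier~\cite{FGL} obtained the same ratio for XOS combinatorial auctions. For subadditive agents, D\"utting, Kesselheim and Lucier~\cite{DKL} proved a ratio of $O(\log\log m)$, and Correa and Cristi~\cite{CC} proved a constant. Recent work improves the constant to $4$~\cite{Kroll} and obtains a constant from a single sample~\cite{CD}. The latter paper also uses partly resampled profiles, to control correlations that come from reusing samples. All of these results assume independent valuations. Immorlica, Singla and Waggoner~\cite{ISW} study selection with linearly correlated values, where the underlying independent variables are not observed.

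The interdependent values model is due to Milgrom and Weber~\cite{MW}. Eden et al.~\cite{EFFGK} gave offline mechanisms for valuations that are submodular over signals. Their mechanisms split the agents at random into those who supply information and those who may win, a device that we borrow. The closest works to ours are~\cite{MMR}, which treats one item in both the prophet and secretary models, and the sequel by Feldman, Mauras, Mohan and Reiffenh\"auser~\cite{FMMR}. The sequel assumes random order. It gives a $2e$-competitive algorithm for XOS agents and a truthful $4e$-competitive mechanism for bipartite matching with separable valuations. We know of no earlier constant ratio for combinatorial auctions with interdependent values in a fixed order, even for unit-demand agents. Selection under a cardinality constraint, which~\cite{MMR} also asks about, is a special case of our result. Their question about general matroids is not.

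The stationary prophet inequality was formulated by Kessel et al.~\cite{KSSW}, building on~\cite{CILLN}. Arnosti et al.~\cite{ANNS} recently obtained the tight ratio $2$ for pairwise dynamic matching, which includes unit-demand buyers. Patel and Wajc~\cite{PW} treat combinatorially constrained buyers with additive or submodular values, and Cohen~\cite{Cohen} treats XOS buyers of goods that do not perish. These papers do not cover subadditive buyers.

\section{Preliminaries}

There are $m$ items and $n$ agents, who arrive in the order $1,\dots,n$. Agent $t$ has a \emph{signal} $s_t\ge 0$ and a \emph{private type} $\theta_t$. All signals and types are mutually independent, with known distributions. We write $s=(s_1,\dots,s_n)$ and $s_{\le t}=(s_1,\dots,s_t)$.

Agent $t$ has value $v_t(S;s,\theta_t)\ge0$ for a bundle $S\subseteq[m]$. The function $v_t$ is known and measurable, and it depends on $s$ only through $s_{\le t}$.\footnote{Such agents are called \emph{myopic} in~\cite{MMR}. The restriction is needed. With one item, let agent $t$ have value $K^t$ if $s_n\ge t$ and $0$ otherwise, where $\Pr[s_n\ge t]=K^{-t}$. Every policy earns at most $1$, and the optimum in hindsight approaches $n$ as $K$ grows.} We assume that $\E[v_t([m];s,\theta_t)]<\infty$, and we omit arguments that are clear from context. The model of~\cite{MMR} has no private types. Allowing them costs nothing and will be useful in Sections~\ref{sec:truthful} and~\ref{sec:stationary}.

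An \emph{online policy} observes $(s_t,\theta_t)$ when agent $t$ arrives, and irrevocably gives her a bundle of available items. An item is \emph{available} if no earlier agent received it. The policy's welfare is the sum of the agents' values for their bundles. The policy is \emph{$\alpha$-competitive} if its expected welfare is at least $\OPT/\alpha$, where
\[
\OPT=\E\Big[\max_{O_1,\dots,O_n\text{ disjoint}}\ \sum_t v_t(O_t;s,\theta_t)\Big].
\]

\subsection{Valuations}

For $A\subseteq[n]$, let $s_A$ be the profile $s$ with the signals outside $A$ set to zero. We require the following for every agent, type, bundle and profile $s\in\mathbb{R}_{\ge0}^n$.
\begin{enumerate}
\item \emph{Monotonicity:} $v_t(\emptyset;s)=0$, and $v_t(S;s)$ is nondecreasing in $S$ and in each signal.
\item \emph{Subadditivity over signals:} $v_t(S;s)\le v_t(S;s_A)+v_t(S;s_{[n]\setminus A})$ for all $A\subseteq[n]$.
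\item \emph{Subadditivity over items:} $v_t(S\cup S';s)\le v_t(S;s)+v_t(S';s)$.
\end{enumerate}
The valuations are \emph{XOS} if, for every profile and type, $v_t$ is a maximum of nonnegative additive functions of the bundle. They have \emph{demand size} $k$ if, for every profile and type, each bundle contains a bundle of the same value with at most $k$ items. We may always take $k=m$.

We will use three standard facts.

\begin{fact}\label{fact:xos}
Let $v$ be XOS, and let $R$ be a random subset of $S$ that contains each item of $S$ with probability at least $\gamma$. Then $\E[v(R)]\ge\gamma\, v(S)$.
\end{fact}

\begin{fact}\label{fact:thin}
Let $v$ be monotone and subadditive, and let $r$ be a positive integer. If $R$ contains each item of $S$ independently with probability at least $1/r$, then $\E[v(R)]\ge v(S)/r$.
\end{fact}

The first follows by applying linearity of expectation to an additive function that attains $v(S)$. The second follows by coloring $S$ uniformly at random with $r$ colors.

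\begin{fact}[Sion~\cite{Sion}]\label{fact:sion}
Let $X$ and $Q$ be convex subsets of topological vector spaces, with $X$ compact. If $\mathcal L:X\times Q\to\mathbb{R}$ is affine and continuous in each argument, then $\max_X\inf_Q\mathcal L=\inf_Q\max_X\mathcal L$.
\end{fact}

\section{An Upper Bound}

We begin with a linear program whose value, up to a constant factor, bounds $\OPT$ from above. It has a variable $x_{t,S}$ for each agent $t$ and each bundle $S$ of at most $k$ items. This variable is a measurable function of $(s_{\le t},\theta_t)$, and it represents the probability that agent $t$ requests $S$. Let
\[
y_{i,t}=\sum_{S\ni i}\E[x_{t,S}\mid s]
\]
be the probability, given the signals, that agent $t$ requests item $i$. This depends only on $s_{\le t}$. For a capacity $c>0$, the program is
\begin{alignat}{3}
\textbf{LP}(c):\qquad &\text{maximize}\quad && \sum_{t,S}\E\big[x_{t,S}\,v_t(S)\big] \nonumber\\
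&\text{subject to}\quad && \sum_t y_{i,t}\le c &\qquad&\forall i\in[m] \label{eq:item}\\
& && \sum_S x_{t,S}\le 1 &&\forall t\in[n] \label{eq:agent}\\
& && x_{t,S}\ge0 &&\forall t,S. \label{eq:nonneg}
\end{alignat}
The constraints hold almost surely, and we write $\LP(c)$ for the optimal value.

Constraints~\eqref{eq:agent} and~\eqref{eq:nonneg} say that each agent makes at most one request. Constraint~\eqref{eq:item} limits the expected number of requests for an item. It is imposed along every sequence of signals, so an item cannot be overloaded even on a rare sequence that carries most of the welfare. The optimum in hindsight does not give a feasible solution, since it uses future signals. Averaging over those signals does not help, because the result can violate~\eqref{eq:item}.

\begin{lemma}\label{lem:ub}
For every $c>0$ we have $\OPT\le\max\{4,\,12/c\}\cdot\LP(c)$.
\end{lemma}

We prove Lemma~\ref{lem:ub} by duality. A \emph{price system} $p$ assigns to each item $i$ a nonnegative integrable function $p_i(s)$. The price of $i$ at time $t$ is $P_{i,t}=\E[p_i\mid s_{\le t}]$, which is a martingale in $t$. Define
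\[
u_t=\max_{|S|\le k}\Big(v_t(S)-\sum_{i\in S}P_{i,t}\Big),\qquad
U(p)=\sum_t\E[u_t],\qquad R(p)=\sum_i\E[p_i].
\]
We must show that the utility $U(p)$ and the total price $R(p)$ cannot both be small. If we simply offered each agent her optimal bundle, we would have to pay $\E[\max_tP_{i,t}]$ for item $i$, and this can be far larger than $\E[p_i]$. We therefore work with four coupled copies of the signals.

\paragraph{Defining the Four Markets.}
For each $t$, independently draw $J_t\in\{1,2\}$ and $J'_t\in\{3,4\}$ uniformly at random. For $w\in\{1,2,3,4\}$, set $s^w_t=s_t$ if $w\in\{J_t,J'_t\}$. Otherwise let $s^w_t$ be a fresh independent draw from the distribution of $s_t$. \emph{Market $w$} has the signals $s^w$ and the original private types, so it is distributed exactly as the original market.

Each true signal appears in one of markets $1$ and $2$, and in one of markets $3$ and $4$. Subadditivity over signals and monotonicity therefore give, for every bundle $S$,
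\begin{equation}\label{eq:cover}
v_t(S;s)\le v_t(S;s^1)+v_t(S;s^2)
\qquad\text{and}\qquad
v_t(S;s)\le v_t(S;s^3)+v_t(S;s^4).
\end{equation}
Write $Y_t=(s^1_t,s^2_t)$ and $Y'_t=(s^3_t,s^4_t)$. The pairs $(Y_t,Y'_t)$ are independent across $t$. Both $Y_t$ and $Y'_t$ contain $s_t$, but neither reveals which coordinate holds it. This limits their correlation.

\begin{claim}\label{claim:cov}
For all square-integrable $\varphi=\varphi(Y_t)$ and $\psi=\psi(Y'_t)$,
\[
\Cov(\varphi,\psi)\le\tfrac12\sqrt{\Var(\varphi)\Var(\psi)}.
\]
\end{claim}

\begin{proof}
We may assume that both means are zero. Let $\varphi_1(s^1_t)=\E[\varphi\mid s^1_t]$ and $\varphi_2(s^2_t)=\E[\varphi\mid s^2_t]$. The two coordinates of $Y_t$ are independent, so these are projections of $\varphi$ onto orthogonal spaces of mean-zero functions. Hence $\E[\varphi_1^2]+\E[\varphi_2^2]\le\E[\varphi^2]$. Averaging over $J_t$ gives $\E[\varphi\mid s_t]=\frac12(\varphi_1(s_t)+\varphi_2(s_t))$, and so
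\[
\E\big[\E[\varphi\mid s_t]^2\big]\le\tfrac12\big(\E[\varphi_1^2]+\E[\varphi_2^2]\big)\le\tfrac12\E[\varphi^2].
\]
The same holds for $\psi$. Since $Y_t$ and $Y'_t$ are independent given $s_t$, we have $\E[\varphi\psi]=\E\big[\E[\varphi\mid s_t]\,\E[\psi\mid s_t]\big]$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The next claim is the maximal inequality mentioned in the introduction.

\begin{claim}\label{claim:max}
Let $(M_t)_{t=0}^n$ and $(M'_t)_{t=0}^n$ be nonnegative martingales with respect to the sequences $(Y_t)$ and $(Y'_t)$, respectively, with $M_0=M'_0=a$. Then
\[
\E\Big[\max_t\min\{M_t,M'_t\}\Big]\le 6a.
\]
\end{claim}

The proof is in Appendix~\ref{app:max}. If the martingales were independent, they would be above a level $z$ at the same time with probability at most $(a/z)^2$, which is integrable in $z$. Correlation adds an error term whenever they move together. But by Claim~\ref{claim:cov}, each such move also lowers the expectation of $\sqrt{M_tM'_t}$, and this can fall by at most $a$ in total.

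\begin{proof}[Proof of Lemma~\ref{lem:ub}]
Fix a price system $p$. Let $P^w_{i,t}$ and $u^w_t$ be the prices and utilities evaluated in market $w$, and set
\[
M_{i,t}=P^1_{i,t}+P^2_{i,t},\qquad M'_{i,t}=P^3_{i,t}+P^4_{i,t}.
\]
For each item $i$, these satisfy the hypotheses of Claim~\ref{claim:max} with $a=2\E[p_i]$.

Let $O_1,\dots,O_n$ be an optimal allocation in the original market, with $|O_t|\le k$. Split $O_t$ into $B_t=\{i\in O_t:M_{i,t}\le M'_{i,t}\}$ and $B'_t=O_t\setminus B_t$. By subadditivity over items, then~\eqref{eq:cover}, and then the definition of $u^w_t$,
\begin{align*}
v_t(O_t;s)&\le v_t(B_t;s^1)+v_t(B_t;s^2)+v_t(B'_t;s^3)+v_t(B'_t;s^4)\\
&\le\sum_{w=1}^4u^w_t+\sum_{i\in O_t}\min\{M_{i,t},M'_{i,t}\}.
\end{align*}
Sum over $t$ and take expectations. Each item lies in at most one $O_t$, so Claim~\ref{claim:max} gives
\begin{equation}\label{eq:afford}
\OPT\le4U(p)+\sum_i\E\Big[\max_t\min\{M_{i,t},M'_{i,t}\}\Big]\le4U(p)+12R(p).
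\end{equation}

It remains to relate price systems to the LP. Let $X$ be the set of all $x$ satisfying~\eqref{eq:agent} and~\eqref{eq:nonneg}. It is convex, and it is weak$^*$ compact in a finite product of $L^\infty$ spaces. Consider the Lagrangian
\[
\mathcal L(x,p)=\sum_{t,S}\E[x_{t,S}\,v_t(S)]+\sum_i\E\Big[p_i\Big(c-\sum_ty_{i,t}\Big)\Big].
\]
Since $x_{t,S}$ depends only on $(s_{\le t},\theta_t)$, we have $\E[p_iy_{i,t}]=\sum_{S\ni i}\E[P_{i,t}\,x_{t,S}]$. Thus
\[
\mathcal L(x,p)=cR(p)+\sum_{t,S}\E\Big[x_{t,S}\Big(v_t(S)-\sum_{i\in S}P_{i,t}\Big)\Big].
\]
This is affine in each argument, weak$^*$ continuous in $x$, and $L^1$ continuous in $p$. By the first formula, $\inf_p\mathcal L(x,p)$ equals the objective value of $x$ if~\eqref{eq:item} holds, and $-\infty$ otherwise. By the second, $\max_x\mathcal L(x,p)=U(p)+cR(p)$. Fact~\ref{fact:sion} now shows that the LP attains its optimum and that
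\[
\LP(c)=\inf_p\big(U(p)+cR(p)\big).
\]
The lemma follows, since the right side of~\eqref{eq:afford} is at most $\max\{4,12/c\}\cdot(U(p)+cR(p))$.
\end{proof}

\section{Online Allocation Policy}

Our policy, \textsc{OnlineAllocate}, computes an optimal LP solution before the first agent arrives. Each agent then draws a request from this solution, and receives some of the requested items that are still available.

\begin{algorithm}[ht]
\caption{Algorithm \textsc{OnlineAllocate}}
\SetKwInOut{Require}{require}
\SetKwInOut{Input}{input}
\Require{Capacity $c>0$ and a rule for the probabilities $q_{i,t}$}
\Input{Signals and types, one agent at a time}
\BlankLine
$x:=$ an optimal solution of $\LP(c)$\;
\For{$t=1,\dots,n$}{
  draw $S_t=S$ with probability $x_{t,S}(s_{\le t},\theta_t)$, and $S_t=\emptyset$ with the remaining probability\label{line:request}\;
  \For{each available item $i\in S_t$}{
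    give $i$ to agent $t$ with probability $q_{i,t}$\label{line:give}\;
  }
}
\end{algorithm}

We use two rules on line~\ref{line:give}. The \emph{scaled rule} sets
\[
q_{i,t}=\frac{\gamma}{1-\gamma\sum_{t'<t}y_{i,t'}},\qquad\text{where }\gamma=\frac1{1+c}.
\]
This can be computed from the signals seen so far. It is a probability because, by~\eqref{eq:item}, the denominator is at least $1-\gamma c=\gamma$. As in~\cite{CILLN}, the numerator holds some supply back for later agents, and the denominator corrects for the chance that the item is missing. This exact correction is due to Alaei~\cite{Alaei}.

Control of each item separately is enough for XOS agents. A subadditive agent, however, can lose most of her value to a correlated set of missing items. For such agents we create the slack inside the LP, by choosing a small capacity. We then use the \emph{unscaled rule} $q_{i,t}=1$.

\subsection{Analysis}

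Write $L(k)=\lceil\log_2\log_2(2k)\rceil$.

\begin{theorem}\label{thm:main}
If the valuations are XOS, then \textsc{OnlineAllocate} with $c=3$ and the scaled rule is $16$-competitive. For subadditive valuations of demand size $k$, there is a capacity $c$ for which \textsc{OnlineAllocate} with the unscaled rule is $24(L(k)+2)$-competitive.
\end{theorem}

\paragraph{Proof Strategy.}
By Lemma~\ref{lem:ub}, it suffices to compare the policy with the LP. We condition on the whole signal profile $s$. The request on line~\ref{line:request} does not depend on which items remain. So, given $s$, the pair $(\theta_t,S_t)$ is independent of all earlier types, requests and allocations, and $\Pr[i\in S_t\mid s]=y_{i,t}$. Also, $\sum_t\E[v_t(S_t)]=\LP(c)$. We need to show that a good part of this requested value is delivered.

\begin{lemma}\label{lem:scaled}
Under the scaled rule, conditional on $(s,\theta_t,S_t)$, agent $t$ receives each item of $S_t$ with probability exactly $\gamma$.
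\end{lemma}

\begin{proof}
We use induction on $t$. Given $s$, each earlier agent $t'$ receives item $i$ with probability $\gamma y_{i,t'}$, and these events are disjoint. So $i$ is available at time $t$ with probability $1-\gamma\sum_{t'<t}y_{i,t'}$. Conditioning further on $(\theta_t,S_t)$ does not change this probability. Multiplying it by $q_{i,t}$ gives $\gamma$.
\end{proof}

For the unscaled rule we adapt the telescoping argument of D\"utting, Kesselheim and Lucier~\cite{DKL}. The items lost to earlier requests themselves form an LP solution, with a much smaller capacity. Let $\ALG(c)$ be the expected welfare under the unscaled rule.

\begin{lemma}\label{lem:unscaled}
We have $\ALG(c)\ge\LP(c)-\LP(c^2)$. If $c\le1/(2k)$, then also $\ALG(c)\ge\LP(c)/2$.
\end{lemma}

\begin{proof}
Let $Z_t=\bigcup_{t'<t}S_{t'}$, so that agent $t$ receives $S_t\setminus Z_t$. By a union bound and~\eqref{eq:item},
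\begin{equation}\label{eq:lost}
\Pr[i\in Z_t\mid s,\theta_t,S_t]\le\sum_{t'<t}y_{i,t'}\le c.
\end{equation}
Define $x'_{t,S}=\Pr[S_t\cap Z_t=S\mid s_{\le t},\theta_t]$. This satisfies~\eqref{eq:agent} and~\eqref{eq:nonneg}. The request probabilities of $x'$ are
\[
y'_{i,t}=\Pr[i\in S_t\cap Z_t\mid s]\le c\,y_{i,t},
\]
so $x'$ is feasible for $\LP(c^2)$. Its objective value is $\sum_t\E[v_t(S_t\cap Z_t)]$. The first statement now follows from $v_t(S_t\setminus Z_t)\ge v_t(S_t)-v_t(S_t\cap Z_t)$.

If $c\le1/(2k)$, then~\eqref{eq:lost} and $|S_t|\le k$ show that, conditional on $(s,\theta_t,S_t)$, agent $t$ receives all of $S_t$ with probability at least $1/2$. This gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For XOS valuations, $c=3$ gives $\gamma=1/4$. By Lemma~\ref{lem:scaled} and Fact~\ref{fact:xos}, the expected welfare is at least $\LP(3)/4$. By Lemma~\ref{lem:ub}, this is at least $\OPT/16$.

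For subadditive valuations, let $L=L(k)$ and $c_j=2^{-2^j}$ for $j=0,\dots,L$. Then $c_0=1/2$, $c_{j+1}=c_j^2$ and $c_L\le1/(2k)$. Lemmas~\ref{lem:ub} and~\ref{lem:unscaled} give
\[
\frac{\OPT}{24}\le\LP(c_0)=\sum_{j<L}\big(\LP(c_j)-\LP(c_{j+1})\big)+\LP(c_L)\le(L+2)\max_j\ALG(c_j).\qedhere
\]
\end{proof}

\subsection{Strategic Agents}\label{sec:truthful}

Suppose now that agents report their own signals and types, and that the seller may charge them on arrival. An agent's utility is her true value minus her payment. We call a mechanism \emph{truthful} if, for every outcome of its coins and whenever the other agents report honestly, an honest report maximizes each agent's utility and makes it nonnegative. These are the usual requirements of ex post incentive compatibility and individual rationality.

\begin{theorem}\label{thm:truthful}
There is a truthful online mechanism that is $64$-competitive for XOS valuations, and $96(L(k)+2)$-competitive for subadditive valuations of demand size $k$.
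\end{theorem}

An agent may wish to hide a signal that raises the opportunity cost of her own bundle. Following~\cite{EFFGK,FMMR}, we forecast demand using only the signals of agents who will receive nothing. The other agents are charged the loss in the seller's continuation value, which is a standard way to price an optimal online policy (see~\cite{BHKKO}).

\begin{proof}
Before the first arrival, put each agent in a set $I$ independently with probability $1/2$. Define an auxiliary instance with signals $\tilde s=s_I$. An agent $t\in I$ has valuation $\tilde v_t=0$. An agent $t\notin I$ has private type $(s_t,\theta_t)$ and valuation
\[
\tilde v_t(S)=v_t(S;s_{I\cup\{t\}},\theta_t)\le v_t(S;s,\theta_t).
\]
For fixed $I$, this instance satisfies our assumptions. In particular, $\tilde v_t$ is subadditive over $\tilde s$, because by monotonicity we may keep $s_t$ on both sides of any split. The demand size and the XOS property are also preserved.

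Let $\OPT_I$ be the optimum of the auxiliary instance, and let $(O_t)$ be optimal in the original one. Given $t\notin I$, the sets $I$ and $I'=[n]\setminus(I\cup\{t\})$ have the same distribution, and
\[
v_t(O_t;s)\le v_t(O_t;s_{I\cup\{t\}})+v_t(O_t;s_{I'\cup\{t\}}).
\]
Since $\Pr[t\notin I]=1/2$, it follows that $\E_I[\OPT_I]\ge\OPT/4$.

Fix $I$. For each set $A$ of items, define $W_n(A)=0$ and
\[
W_{t-1}(A)=\E\Big[\max_{S\subseteq A}\big(\tilde v_t(S)+W_t(A\setminus S)\big)\;\Big|\;\tilde s_{\le t-1}\Big].
\]
Then $W_t(A)$ is a function of $\tilde s_{\le t}$, and it is nondecreasing in $A$. By backward induction, $W_0([m])$ is the welfare of the best online policy in the auxiliary instance. Thus $W_0([m])\ge\OPT_I/\alpha$, where $\alpha$ is the relevant ratio from Theorem~\ref{thm:main}.

Let $A_t$ be the set of items available to agent $t$. If $t\in I$, the mechanism records her report, gives her nothing and charges nothing. If $t\notin I$, it prices each $S\subseteq A_t$ at $W_t(A_t)-W_t(A_t\setminus S)$. It then sells her a bundle that maximizes $v_t$ minus price, where $v_t$ is evaluated at all the reports so far. Her report affects neither $A_t$ nor the prices, and the empty bundle is free. So the mechanism is truthful.

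Under honest reports, the bundle $B_t$ given to agent $t$ satisfies
\[
v_t(B_t)+W_t(A_{t+1})\ge\max_{S\subseteq A_t}\big(\tilde v_t(S)+W_t(A_t\setminus S)\big).
\]
For $t\notin I$ this holds because $v_t\ge\tilde v_t$, and for $t\in I$ because $W_t$ is nondecreasing. Given the earlier signals and types, the right side has expectation $W_{t-1}(A_t)$. Summing over $t$, the expected welfare is at least $W_0([m])$. Averaging over $I$ gives at least $\OPT/(4\alpha)$.
\end{proof}

\subsection{Perishable Goods}\label{sec:stationary}

We close with the stationary market of~\cite{KSSW,PW}. There are $m$ goods. Copies of good $g$ arrive at Poisson rate $\lambda_g$. Each copy perishes without warning after an independent exponential time of rate $\mu_g\in(0,\infty)$. Buyers of finitely many types arrive by independent Poisson processes and must be served on arrival. A buyer of type $b$ has a monotone subadditive valuation $f_b$ over sets of goods, with $f_b(\emptyset)=0$.

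The value of a policy is the $\liminf$ of its expected welfare per unit of time. The benchmark is $V^*=\limsup_{T\to\infty}V(T)/T$, where $V(T)$ is the expected optimum in hindsight over $[0,T]$, starting from an empty market.

\begin{theorem}\label{thm:stationary}
In every such market, some online policy has value at least $V^*/\big(250(L(m)+2)\big)$.
\end{theorem}

Buyers here have independent values, but they see the same random supply. We will treat that supply as their common signal. To do so, we first pass to a market whose expiry times are known. Fix $T$ and write $\rho_g=\lambda_g/\mu_g$. The \emph{cells} of good $g$ are the intervals $[r/\mu_g,(r+1)/\mu_g)$, for integers $r\ge0$, that meet $[0,T]$. Cells of different goods are regarded as distinct. In the \emph{cell market}, each cell $C$ of good $g$ holds an independent Poisson number $N_C$ of copies, with mean $2\rho_g$. These copies can be given to buyers who arrive during $C\cap[0,T]$.

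\begin{claim}\label{claim:cells}
The expected optimum in hindsight of the cell market is at least $V(T)$.
\end{claim}

We prove Claim~\ref{claim:cells} in Appendix~\ref{app:cells}. A copy that lives through several cells can be used in only one of them, so it does no harm to replace it with independent supply in each.

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
We first express the cell market in our model. Keep at most $H$ copies per cell. Divide $[0,T]$ into short slots that do not cross cell boundaries, and keep only the first buyer in each slot. As $H$ grows and the slots shrink, the probability of discarding anything tends to zero. The total value of all buyers is integrable, so we can ensure that the remaining optimum is at least $0.9\,V(T)$.

The items are the pairs $(C,h)$ with $1\le h\le H$. At the start of each cell $C$, an agent arrives with signal $N_C$ and valuation zero. Each slot contributes an agent with signal zero, whose private type is the type $b$ of the slot's first buyer. Her value for $S$ is
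\[
f_b\big(\{g:\ (C,h)\in S\text{ for some }h\le N_C,\text{ where $C$ is the cell of $g$ containing the slot}\}\big),
\]
or zero if the slot is empty. Setting $N_C$ to zero removes the corresponding good from this set. The valuation is therefore monotone and subadditive over both signals and items, and its demand size is $m$. Theorem~\ref{thm:main} gives a policy with welfare at least $0.9\,V(T)/\big(24(L(m)+2)\big)$.

We next simulate this policy in the real market over $[-\Delta,T]$, where $\Delta=\max_g1/\mu_g$. At the start of a cell $C$ of good $g$, list the copies of $g$ that arrived in the preceding $1/\mu_g$ units of time, including any that have perished. Add an independent Poisson number of dummy copies, with mean $\rho_g$, and shuffle the list. Report its length as $N_C$, and identify item $(C,h)$ with its $h$th entry. These lengths are independent and have the required distribution. When the simulated policy serves a buyer, hand over those allocated copies that are real and have not perished.

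Call an entry \emph{sound} if it is real and survives to the end of its cell. By the marking theorem for Poisson processes, given the lengths of the lists, the entries are sound independently, each with probability
\[
\frac12\int_0^1e^{-(1+z)}\,dz=\frac{e^{-1}-e^{-2}}2>\frac19.
\]
The simulated policy sees only the lengths and the buyers. So by Fact~\ref{fact:thin}, we deliver at least $1/9$ of its welfare in expectation.

Repeating the simulation on consecutive intervals of length $T+\Delta$ gives value at least
\[
\frac1{240(L(m)+2)}\cdot\frac{V(T)}{T+\Delta}.
\]
It remains to choose $T$ so that $V(T)/(T+\Delta)\ge0.96\,V^*$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Alaei} S.~Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM Journal on Computing}, 2014.
\bibitem{ANNS} N.~Arnosti, R.~Niazadeh, P.~Nuti and F.~Simon. Dynamic matching with abandonment: Optimal guarantees via static priority policies. arXiv:2610.12991, 2026.
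\bibitem{BHKKO} K.~Banihashem, M.~Hajiaghayi, D.~Kowalski, P.~Krysta and J.~Olkowski. Power of posted-price mechanisms for prophet inequalities. \emph{SODA}, 2024.
\bibitem{CD} S.~Chawla and T.~Dang. A constant-factor single-sample prophet inequality for subadditive valuations. arXiv:2611.31685, 2026.
\bibitem{Cohen} I.~R.~Cohen. Balanced posted prices in stationary two-sided markets. arXiv:2610.31153, 2026.
\bibitem{CILLN} N.~Collina, N.~Immorlica, K.~Leyton-Brown, B.~Lucier and N.~Newman. Dynamic weighted matching with heterogeneous arrival and departure rates. \emph{WINE}, 2020. arXiv:2012.00689.
\bibitem{CC} J.~Correa and A.~Cristi. A constant factor prophet inequality for online combinatorial auctions. \emph{STOC}, 2023.
\bibitem{DKL} P.~D\"utting, T.~Kesselheim and B.~Lucier. An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions. \emph{FOCS}, 2020.
\bibitem{EFFGK} A.~Eden, M.~Feldman, A.~Fiat, K.~Goldner and A.~Karlin. Combinatorial auctions with interdependent valuations: SOS to the rescue. \emph{EC}, 2019.
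\bibitem{FGL} M.~Feldman, N.~Gravin and B.~Lucier. Combinatorial auctions via posted prices. \emph{SODA}, 2015.
\bibitem{FMMR} M.~Feldman, S.~Mauras, D.~Mohan and R.~Reiffenh\"auser. Online combinatorial allocation with interdependent values. arXiv:2507.23500, 2025.
\bibitem{ISW} N.~Immorlica, S.~Singla and B.~Waggoner. Prophet inequalities with linear correlations and augmentations. \emph{EC}, 2020.
\bibitem{KSSW} K.~Kessel, A.~Saberi, A.~Shameli and D.~Wajc. The stationary prophet inequality problem. \emph{EC}, 2022.
\bibitem{KS} U.~Krengel and L.~Sucheston. On semiamarts, amarts, and processes with finite value. \emph{Probability on Banach Spaces}, 1978.
\bibitem{Kroll} Kroll et al. An efficient $1/4$-competitive prophet inequality for subadditive combinatorial allocations. arXiv:2612.11643, 2026.
\bibitem{MMR} S.~Mauras, D.~Mohan and R.~Reiffenh\"auser. Optimal stopping with interdependent values. \emph{EC}, 2024. arXiv:2404.06293.
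\bibitem{MW} P.~Milgrom and R.~Weber. A theory of auctions and competitive bidding. \emph{Econometrica}, 1982.
\bibitem{PW} N.~Patel and D.~Wajc. Combinatorial stationary prophet inequalities. \emph{SODA}, 2024. arXiv:2312.08245.
\bibitem{Sion} M.~Sion. On general minimax theorems. \emph{Pacific Journal of Mathematics}, 1958.
\end{thebibliography}

\appendix

\section{Omitted Proofs}

\subsection{The Minimum of Two Martingales}\label{app:max}

We prove Claim~\ref{claim:max}. Write $\E_t$ and $\Var_t$ for expectation and variance conditional on all pairs $(Y_{t'},Y'_{t'})$ with $t'<t$. Under this conditioning, $M_t$ is a function of $Y_t$ with mean $M_{t-1}$, and $M'_t$ is a function of $Y'_t$ with mean $M'_{t-1}$. The pair $(Y_t,Y'_t)$ keeps its distribution, so Claim~\ref{claim:cov} applies conditionally. Let $\sigma_t$ and $\sigma'_t$ be the conditional standard deviations of $\sqrt{M_t}$ and $\sqrt{M'_t}$.

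\paragraph{Step 1: Bounding the joint movement.}
We have $(\E_t\sqrt{M_t})^2+\sigma_t^2=M_{t-1}$, and likewise for $M'$. The Cauchy--Schwarz inequality in $\mathbb{R}^2$ gives
\[
\E_t\sqrt{M_t}\cdot\E_t\sqrt{M'_t}+\sigma_t\sigma'_t\le\sqrt{M_{t-1}M'_{t-1}}.
\]
Combining this with Claim~\ref{claim:cov},
\[
\E_t\sqrt{M_tM'_t}\le\E_t\sqrt{M_t}\cdot\E_t\sqrt{M'_t}+\tfrac12\sigma_t\sigma'_t\le\sqrt{M_{t-1}M'_{t-1}}-\tfrac12\sigma_t\sigma'_t.
\]
Take expectations and sum over $t$. Since $\sqrt{M_0M'_0}=a$, we obtain
\begin{equation}\label{eq:budget}
\sum_t\E[\sigma_t\sigma'_t]\le2a.
\end{equation}

\paragraph{Step 2: A family of test functions.}
For $z>0$ let $h_z(x)=\min\{x/z,1\}$. For $0<x\le y$, splitting the integral at $z=x$ and $z=y$ gives
\begin{equation}\label{eq:inner}
\int_0^\infty h_z(x)h_z(y)\,dz=2x+x\ln(y/x).
\end{equation}
Write $\sqrt{y/x}=1+\delta$. Using~\eqref{eq:inner} and $\ln(1+\delta)\ge\delta-\delta^2/2$,
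\begin{align*}
\int_0^\infty\big(h_z(y)-h_z(x)\big)^2dz
&=2\big(y-x-x\ln(y/x)\big)=2x\big(2\delta+\delta^2-2\ln(1+\delta)\big)\\
&\le4x\delta^2=4\big(\sqrt y-\sqrt x\big)^2.
\end{align*}
The final bound also holds for $x=0$, when the integral equals $2y$. A variance is half the expected squared difference of two independent copies. Therefore, if $d_t(z)$ and $d'_t(z)$ are the conditional standard deviations of $h_z(M_t)$ and $h_z(M'_t)$, we have $\int d_t(z)^2dz\le4\sigma_t^2$ and $\int d'_t(z)^2dz\le4(\sigma'_t)^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cross}
\int_0^\infty d_t(z)\,d'_t(z)\,dz\le4\sigma_t\sigma'_t.
\end{equation}

\paragraph{Step 3: Integrating over levels.}
Fix $z$ and let $G_t=h_z(M_t)h_z(M'_t)$. The function $h_z$ is nonnegative and concave. So Claim~\ref{claim:cov} and Jensen's inequality give
\[
\E_t[G_t]\le\E_t[h_z(M_t)]\,\E_t[h_z(M'_t)]+\tfrac12d_t(z)d'_t(z)\le G_{t-1}+\tfrac12d_t(z)d'_t(z).
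\]
Let $\tau$ be the first time at which $\min\{M_t,M'_t\}\ge z$, or $n$ if there is none. If there is such a time, then $G_\tau=1$. The event $\{\tau\ge t\}$ is determined before time $t$, so
\[
\Pr\Big[\max_t\min\{M_t,M'_t\}\ge z\Big]\le\E[G_\tau]\le h_z(a)^2+\frac12\sum_t\E[d_t(z)d'_t(z)].
\]
Now integrate over $z$. By~\eqref{eq:inner}, the first term contributes $2a$. By~\eqref{eq:cross} and~\eqref{eq:budget}, the second contributes at most $2\sum_t\E[\sigma_t\sigma'_t]\le4a$. The total is at most $6a$. \qed

\subsection{Splitting Lifetimes into Cells}\label{app:cells}

We prove Claim~\ref{claim:cells}. Let $Q$ be a nonempty set of cells of one good. A \emph{token of kind $Q$} is a copy of that good which may be given to any one buyer who arrives in a cell of $Q$. There are finitely many kinds. For a collection $N$ of tokens, let $\Phi(N)$ be the optimal welfare with the realized buyers in $[0,T]$. Let $F(\nu)=\E[\Phi(N)]$ when the numbers of tokens of the various kinds are independent Poisson variables with means $\nu_Q$.

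Replace each real copy that arrives in $[0,T]$ by a token, whose kind is the set of cells that its lifetime meets. This can only raise the optimum. By the marking theorem, the resulting counts are independent Poisson variables. Their means $\nu$ therefore satisfy $F(\nu)\ge V(T)$.

The function $\Phi$ is bounded by the total value of all buyers, which is integrable. We may thus differentiate the Poisson probabilities term by term, which gives the Poisson form of the Margulis--Russo formula:
\[
\partial_QF=\E[\Phi(N+Q)-\Phi(N)]\ge0.
\]
Here $N+Q$ denotes $N$ with one more token of kind $Q$. That token is used in at most one cell, so $\Phi(N+Q)=\max_{C\in Q}\Phi(N+\{C\})$. Hence, at every vector of means,
\begin{equation}\label{eq:split}
\partial_QF\le\sum_{C\in Q}\partial_{\{C\}}F.
\end{equation}

Define $\nu^*_{\{C\}}=\sum_{Q\ni C}\nu_Q$, and $\nu^*_Q=0$ whenever $|Q|\ge2$. Along the segment from $\nu$ to $\nu^*$, the derivative of $F$ is
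\[
\sum_{|Q|\ge2}\nu_Q\Big(\sum_{C\in Q}\partial_{\{C\}}F-\partial_QF\Big),
\]
which is nonnegative by~\eqref{eq:split}. So $F(\nu^*)\ge F(\nu)$.

Finally, for a cell $C$ of good $g$, the mean $\nu^*_{\{C\}}$ is the expected number of real copies whose lifetimes meet $C$. In expectation, at most $\rho_g$ copies are present when $C$ begins, and at most $\rho_g$ arrive during $C$. Thus $\nu^*_{\{C\}}\le2\rho_g$. Raising each of these means to $2\rho_g$ does not decrease $F$, and it yields the cell market. \qed

\end{document}
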